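# Convergence rates of initial sequence estimators and their truncation lags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geyer's initial positive, monotone and convex sequence estimators are standard tools for estimating the asymptotic variance $\sigma^2$ in reversible Markov chain Monte Carlo. Their bias and variance have been unknown, as has the growth of their data-driven truncation lag. We determine the size of the lag and of the error in two regimes. For geometrically ergodic chains, the lag is within $O_p(1)$ of a deterministic sequence of order $\log n$. All three estimators are then asymptotically normal, with variance $2\sigma^4\log n/\{n\log(1/\rho)\}$ and bias $O(n^{-1/2})$, where $\rho$ is the decay rate of the autocovariances. They match the mean squared error of the best fixed truncation. When the paired autocovariances decay like $k^{-a}$, all three *underestimate* $\sigma^2$ with probability tending to one, at the exact rate $(\log n/n)^{(a-1)/(2a)}$. The monotone and convex versions do so $a$ times as much as the positive version. We also show that the truncation time of the multivariate estimator of Dai and Jones is logarithmic in $n$ under geometric ergodicity, although simulations had suggested polynomial growth.

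## 1. Introduction

An estimate of Monte Carlo error built from sample autocovariances is sensitive to the lag at which their sum is cut off. For reversible chains, Geyer [10] proposed to stop just before a sum of two adjacent sample autocovariances first fails to be positive. The resulting *initial sequence estimators* need no tuning parameter, and they underlie the effective sample sizes reported by Stan [4]. Multivariate versions were given by Kosorok [11], Dai and Jones [6], and Banerjee and Vats [1].

The published guarantee is one-sided: $\liminf_n\hat\sigma_n^2\ge\sigma^2$ almost surely [10]. The estimators are therefore commonly called conservative, but this bound says nothing about the size or sign of the error. By contrast, batch means estimators have known mean squared error (MSE) expansions [8]. Berg and Song [3] pointed out the gap in theory and developed a different shape-constrained estimator. Two specific questions have been raised.

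* Flegal and Kurtz-Garcia [9, Section 5] record that the bias and variance properties of initial sequence estimators are unknown.
* Banerjee and Vats [1] note that the growth rate of the Dai–Jones truncation time is unknown. Their simulations of a Gaussian vector autoregression suggested to them that it is polynomial in $n$.

We answer both questions for geometrically ergodic chains. We also find the exact first-order error under polynomial decay, where the behaviour is quite different.

Our strategy comes from the analysis of block length selectors by Nordman and Lahiri [13]. They regard a selector as the extremum of an empirical curve, bound *differences* of that curve uniformly, and use these bounds to cage the selector near a deterministic target. Geyer's lag is the first local maximum of the curve of partial sums of autocovariances, so the same plan is available. One ingredient has to change. In [13], the curvature of the population curve holds the selector in place. Our population curve has no maximum, and the selector is stopped only by noise. We therefore close the cage from the right with small-ball and extreme value estimates.

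The closest earlier result concerns another rule. Politis [15] truncates when the sample autocorrelations stay below a prescribed threshold. He obtains lags of order $\log n$ under geometric decay and $(n/\log n)^{1/(2a)}$ under polynomial decay. Geyer's rule has no threshold, so upper bounds on the noise cannot locate it. Gaussian limits at large lags and maximal deviations of sample autocovariances were studied by Wu [17] and by Xiao and Wu [18] under physical dependence conditions. We prove the Markov chain versions that we need.

Section 2 defines the estimators, and Section 3 gives the uniform approximations. Sections 4 and 5 treat geometric and polynomial decay. Section 6 compares the estimators with other methods, and Section 7 contains the proofs.

## 2. Preliminaries

### 2.1. Asymptotic variance and paired autocovariances

Let $(X_t)_{t\in\mathbb Z}$ be a stationary reversible Markov chain on a standard Borel space, with kernel $P$ and invariant law $\pi$. Let $g$ be a nonconstant real function. All estimators below are invariant under shifts of $g$, so we take $\pi g=0$. Put $Y_t=g(X_t)$ and
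$$\gamma_k=EY_0Y_k,\qquad \Gamma_k=\gamma_{2k}+\gamma_{2k+1},\qquad \sigma^2=\sum_{k\in\mathbb Z}\gamma_k=-\gamma_0+2\sum_{k\ge0}\Gamma_k .$$
Since $P$ is self-adjoint, there is a finite measure $\nu$ on $[-1,1]$ such that
$$\Gamma_k=\int\lambda^{2k}(1+\lambda)\,\nu(d\lambda).\tag{2.1}$$
In particular, $(\Gamma_k)$ is nonnegative, nonincreasing and convex.

### 2.2. The initial sequence estimators

Let $\hat\gamma_k=n^{-1}\sum_{i=1}^{n-k}(Y_i-\bar Y)(Y_{i+k}-\bar Y)$ and $\hat\Gamma_k=\hat\gamma_{2k}+\hat\gamma_{2k+1}$. Define
$$S_n(m)=-\hat\gamma_0+2\sum_{k=0}^m\hat\Gamma_k .$$
The truncation lag $\hat m$ is the largest $m\le n/2-1$ such that $\hat\Gamma_0,\dots,\hat\Gamma_m>0$, with $\hat m=-1$ if there is none. For $k\le\hat m$, set
$$\hat\Gamma_k^{\rm pos}=\hat\Gamma_k,\qquad \hat\Gamma^{\rm mon}_k=\min_{j\le k}\hat\Gamma_j ,$$
and let $\hat\Gamma^{\rm con}$ be the greatest convex minorant of $(\hat\Gamma_0,\dots,\hat\Gamma_{\hat m},0)$. All three sequences are zero after $\hat m$. The estimators are
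$$\hat\sigma^2_\bullet=-\hat\gamma_0+2\sum_{k\ge0}\hat\Gamma_k^\bullet,\qquad \bullet\in\{{\rm pos},{\rm mon},{\rm con}\}.$$
The convex minorant is nonnegative and ends at zero, so it is nonincreasing. Hence $0\le\hat\Gamma^{\rm con}\le\hat\Gamma^{\rm mon}\le\hat\Gamma^{\rm pos}$.

### 2.3. The multivariate estimator

For $\mathbb R^d$-valued $g$, let $\Lambda_k=EY_0Y_k^\top$, which is symmetric by reversibility. Put $Z_k=\Lambda_{2k}+\Lambda_{2k+1}$ and $\Sigma=\sum_{k\in\mathbb Z}\Lambda_k$. Let $\hat\Lambda_k$ and $\hat Z_k$ be the symmetrized sample versions, and let $\hat\Sigma_m=-\hat\Lambda_0+2\sum_{k\le m}\hat Z_k$.

The rule of Dai and Jones [6] starts at the first $m$ for which $\hat\Sigma_m$ is positive definite. It then increases $m$ for as long as $\det\hat\Sigma_m$ strictly increases. The final index is $t_n$, and the estimator is $\hat\Sigma_{t_n}$.

## 3. Results on uniform approximation of the sample autocovariances

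### 3.1. Assumptions

Let $\beta(j)$ denote the $\beta$-mixing coefficients of the chain.

**Condition G.** The operator $P$ has norm $\varrho<1$ on the centred functions in $L^2(\pi)$, and $\beta(j)$ decays geometrically. All moments of $g$ are finite, and $Pg\ne0$.

**Condition D.** The function $g$ is bounded, and $\beta(j)=O(j^{-b})$ for some $b>1$. Moreover, $\Gamma_k\sim Ak^{-a}$ for some $A>0$ and $a>1$.

The first sentence of Condition G holds for every reversible, geometrically ergodic chain [14, 16].

For an example of Condition D, take states $(e,p)\in\{-1,1\}\times(0,1)$ and $g=e$. With probability $1-p$ the chain stays put. Otherwise it draws $e$ uniformly and, independently, $p$ from the density $(a+1)p^a$. This chain is reversible, and $\gamma_k=\int_0^1(1-p)^kap^{a-1}dp$ is asymptotic to a constant times $k^{-a}$. The times between draws have all moments of order below $a+1$, so renewal coupling [12] gives the mixing bound for every $b<a$.

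### 3.2. Main results

Write $\xi_{n,k}=\sqrt n(\hat\Gamma_k-\Gamma_k)$ and
$$R(j)=\sum_{h\in\mathbb Z}(\gamma_h+\gamma_{h+1})(\gamma_{h+2j}+\gamma_{h+2j+1}),\qquad s^2=R(0)>0 .$$
Let $(\zeta_j)_{j\in\mathbb Z}$ be the centred stationary Gaussian sequence with covariance $R$. It is ergodic because $R(j)\to0$.

**Theorem 1.** *Assume Condition G.*

(i) *For each $p\ge2$, $\|\sum_{k\in I}\xi_{n,k}\|_p\le C_p|I|^{1/2}$ for all integer intervals $I\subset[0,n^{1/4}]$.*

(ii) *If $j_n\to\infty$ and $j_n=o(n^{1/4})$, then the finite-dimensional distributions of $(\xi_{n,j_n+j})_j$ converge to those of $\zeta$.*

(iii) *There is $\eta\in(0,1/4)$ with the following property. For each integer $p\ge1$ there are $L$ and $C$ such that, for all large $n$,*
$$\Pr\big(\sqrt n|\hat\Gamma_{j_i}|\le\delta,\ i=1,\dots,p\big)\le C\delta^p$$
*whenever $\delta\ge n^{-\eta}$ and the lags $j_i\in[L,n^{1/4}]$ are at least $L$ apart.*

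Part (i) bounds differences of the curve $S_n$. Part (iii) prevents its increments from staying small and positive for long.

Under Condition D, define
$$u_n=\Big(\frac{s^2\log n}{an}\Big)^{1/2},\qquad m_n=(A/u_n)^{1/a}.$$
Thus $m_n$ is asymptotically the lag at which $\Gamma_k$ falls to the level $u_n$.

**Theorem 2.** *Assume Condition D. For fixed $0<x<y$,*
$$\min_{xm_n\le k\le ym_n}\frac{\hat\Gamma_k-\Gamma_k}{u_n}\xrightarrow{p}-1,\qquad \max_{k\le ym_n}\frac{|\hat\Gamma_k-\Gamma_k|}{u_n}\xrightarrow{p}1,$$
*and $\sum_{k\le ym_n}|\hat\Gamma_k-\Gamma_k|=O_p(m_nn^{-1/2})=o_p(m_nu_n)$.*

## 4. Results for geometrically ergodic chains

Under Condition G, let $\rho=\max\{|\lambda|:\lambda\in\operatorname{supp}\nu\}\in(0,1)$. By (2.1) and the Cauchy–Schwarz inequality, the ratios $\Gamma_{k+1}/\Gamma_k$ increase from $\rho_0=\Gamma_1/\Gamma_0>0$ to $\rho^2$. Define
$$k_n=\min\{k:\Gamma_k\le n^{-1/2}\}\sim\frac{\log n}{4\log(1/\rho)},\qquad \theta_n=\sqrt n\,\Gamma_{k_n}.$$
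For large $n$, we have $\theta_n\in(\rho_0,1]$.

For $\theta>0$, put $x_j=\theta\rho^{2j}+\zeta_j$, $j\in\mathbb Z$. Almost surely this sequence has a first nonpositive term. Applying the three operations of Section 2.2 to it gives sequences $x^\bullet$. Set
$$B_\bullet(\theta)=2E\sum_{j\in\mathbb Z}\big(x_j^\bullet-x_j1\{j\le0\}\big)-\frac{2\theta\rho^2}{1-\rho^2}.$$
The proof below shows that the sum has finitely many nonzero terms almost surely and is integrable.

**Theorem 3.** *Assume Condition G. The following hold for each of the three estimators.*

(i) *$E|\hat m-k_n|^p=O(1)$ for every $p\ge1$.*

(ii) *As $n\to\infty$,*
$$\sqrt{\frac n{\log n}}\,(\hat\sigma^2_\bullet-\sigma^2)\xrightarrow{d}N\Big(0,\frac{2\sigma^4}{\log(1/\rho)}\Big),\qquad \operatorname{Var}(\hat\sigma_\bullet^2)\sim\frac{2\sigma^4\log n}{n\log(1/\rho)} .$$

(iii) *$E\hat\sigma_\bullet^2-\sigma^2=O(n^{-1/2})$. Along any subsequence on which $\theta_n\to\theta$,*
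$$\sqrt n\,(E\hat\sigma^2_\bullet-\sigma^2)\to B_\bullet(\theta).$$

The three estimators are thus equivalent to first order, and each exceeds $\sigma^2$ with limiting probability $1/2$. They also perform as well as an oracle that chooses a deterministic lag.

**Corollary 1.** *Under Condition G,*
$$\frac{E(\hat\sigma_\bullet^2-\sigma^2)^2}{\min_{m\le n^{1/4}}E\{S_n(m)-\sigma^2\}^2}\to1 .$$

In the multivariate case, define $\rho$ and $k_n$ from the sequence $\Gamma_k=\operatorname{tr}(\Sigma^{-1}Z_k)$, which also has the form (2.1).

**Theorem 4.** *Suppose that the $\mathbb R^d$-valued function $g$ satisfies Condition G and that $\Sigma$ is positive definite. Then*
$$t_n=k_n+O_p(1),\qquad \hat\Sigma_{t_n}-\Sigma=O_p\big(\sqrt{\log n/n}\big).$$

**Remark 1.** The Gaussian autoregression simulated in [1, Section 4.1] satisfies these assumptions with $\rho=1/1.01$. In that example, $t_n/\log n\to1/(4\log1.01)\approx25.1$ in probability. The growth is therefore logarithmic, with a large constant.

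## 5. Results under polynomial decay

**Theorem 5.** *Assume Condition D. Then $\hat m/m_n\to1$ in probability, and*
$$\frac{\hat\sigma^2_{\rm pos}-\sigma^2}{m_nu_n}\xrightarrow{p}-\frac2{a-1},\qquad \frac{\hat\sigma^2_{\rm mon}-\sigma^2}{m_nu_n}\xrightarrow{p}-\frac{2a}{a-1},\qquad \frac{\hat\sigma^2_{\rm con}-\sigma^2}{m_nu_n}\xrightarrow{p}-\frac{2a}{a-1},$$
*where*
$$m_nu_n=A^{1/a}\Big(\frac{s^2\log n}{an}\Big)^{(a-1)/(2a)} .$$

**Corollary 2.** *Under Condition D, $\Pr(\hat\sigma^2_\bullet<\sigma^2)\to1$ for all three estimators.*

**Remark 2.** Slow decay gives the noise many opportunities to change the sign of $\hat\Gamma_k$. The rule therefore stops at the level $u_n$ of the *extreme* noise, which exceeds the typical noise by a factor of order $\sqrt{\log n}$. The positive estimator loses the tail beyond $m_n$. The other two also follow the lower envelope of the noise, and so lose about $u_n$ at most earlier lags. This explains the factor $a$.

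## 6. Comparison with other methods and concluding remarks

Table 1 compares the initial sequence estimators with two estimators based on deterministic lags. One is the truncated sum $S_n(m)$. The other is the Bartlett estimator, which is the lag window counterpart of overlapping batch means and the moving block bootstrap.

**Table 1.** Order in probability of the error in estimating $\sigma^2$.

| | Initial sequence (exact order) | $S_n(m)$, suitable fixed $m$ | Bartlett, lag $\asymp n^{1/3}$ |
|---|---|---|---|
| Condition G | $(\log n/n)^{1/2}$ | $(\log n/n)^{1/2}$ | $n^{-1/3}$ |
| Condition D, $b>2$ | $(\log n/n)^{(a-1)/(2a)}$ | $n^{-(a-1)/(2a-1)}$ | $n^{-1/3}$ |

The last two columns are upper bounds, verified at the end of Section 7. Under geometric ergodicity, the initial sequence estimators attain the oracle MSE without tuning. Under Condition D with $b>2$, they lose a power of $n$ relative to a well-chosen fixed truncation. If also $a\le3$, they converge more slowly than the Bartlett estimator. Under polynomial decay they are not conservative: their leading error is negative.

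Our results assume a stationary start. They do not cover decay rates strictly between polynomial and geometric. The bias coefficient $B_\bullet$ is identified as a Gaussian expectation, and we do not have a closed form for it.

## 7. Additional results and proofs

Constants $C$ may depend on the chain, on $g$ and on the order of a moment. Define
$$T_k(q)=\sum_{i=1}^q(Y_iY_{i+k}-\gamma_k),\qquad V_k=q^{-1/2}\{T_{2k}(q)+T_{2k+1}(q)\}.$$

**Lemma 1.** *Assume Condition D, or assume Condition G and let $b>1$ be arbitrary. Uniformly in $q\ge1$ and $0\le k\le k'$,*
$$q^{-1}\operatorname{Cov}\{T_k(q),T_{k'}(q)\}=\sum_j(1-|j|/q)_+\gamma_j\gamma_{j+k'-k}+O\{(1+k')^{1-b}\}.$$

*Proof.* We have $|\gamma_j|\le C(1+|j|)^{-b}$ and
$$\operatorname{Cov}(Y_0Y_k,Y_jY_{j+k'})=\gamma_j\gamma_{j+k'-k}+\gamma_{j+k'}\gamma_{j-k}+\operatorname{cum}(Y_0,Y_k,Y_j,Y_{j+k'}).$$
In the second product, one index has modulus at least $k'/2$. Its absolute sum over $j$ is therefore $O\{(1+k')^{-b}\}$.

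The four times in the cumulant split into two groups separated by a gap $h\ge\max(k',|j|)/3$. The cumulant would vanish if the groups were independent. Making them independent changes each moment by $O\{\beta(h)\}$ under Condition D, and by $O\{\beta(h)^{1/2}\}$ under Condition G. So the cumulant is $O[\{1+\max(k',|j|)\}^{-b}]$. Summing over $j$ with weights $(1-|j|/q)_+$ completes the proof. ∎

It follows that $\operatorname{Var}V_k\le C$ and that, uniformly in $k,k'$ as $q\to\infty$,
$$\operatorname{Cov}(V_k,V_{k'})=R(k'-k)+O\{(1+k\vee k')^{1-b}\}+o(1).\tag{7.1}$$
Under Condition G, take $b=4$ and use $\sum_{j,h}\gamma_j\gamma_{j+h}=\sigma^4$. This gives
$$\operatorname{Var}\Big(\sum_{k\le m}V_k\Big)=2m\sigma^4+O(1),\qquad 2m+2\le q.\tag{7.2}$$

**Lemma 2.** *Under Condition G, $\|\sum_{k\in I}T_k(q)\|_p\le C_p(q|I|)^{1/2}$ for every $p\ge2$ and every interval $I$ of nonnegative lags with $|I|\le q$.*

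*Proof.* Interpolation between $L^2$ and $L^\infty$ gives $\|P^l\varphi\|_p\le2\varrho^{2l/p}\|\varphi\|_p$ for centred $\varphi$. With $v=\sum_{l\ge0}P^l\varphi$, we can write
$$\varphi(X_i)=v(X_i)-v(X_{i+1})+\{v(X_{i+1})-Pv(X_i)\}.$$
Burkholder's inequality then yields
$$\Big\|\sum_{i=1}^m\varphi(X_i)\Big\|_p\le C\sqrt m\,\|\varphi\|_p.\tag{7.3}$$

Let $D_t^l=P^lg(X_t)-P^{l+1}g(X_{t-1})$, a martingale difference in $t$. Since $Y_{i+k}=P^kg(X_i)+\sum_{l<k}D^l_{i+k-l}$,
$$\sum_{k\in I}T_k(q)=\sum_{l\ge0}\sum_tD_t^lc_{t,l}+\sum_{k\in I}\sum_{i=1}^q\{(gP^kg)(X_i)-\gamma_k\}.$$
Here $c_{t,l}$ is the sum of those $Y_i$ with $1\le i\le q$, $i<t$ and $t+l-i\in I$. It is predictable, and for each $l$ it is nonzero for at most $2q$ values of $t$. By (7.3), $\|c_{t,l}\|_{2p}\le C|I|^{1/2}$.

Burkholder's and Hölder's inequalities bound the $l$th martingale in $L^p$ by $C\varrho^{l/p}(q|I|)^{1/2}$. By (7.3), the $k$th term of the second sum has norm at most $C\varrho^{k/p}q^{1/2}$. Both bounds are summable. ∎

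Centring and end effects are small. The difference $e_{n,k}=\hat\gamma_k-\gamma_k-T_k(n)/n$ equals
$$-\frac1n\sum_{n-k<i\le n}Y_iY_{i+k}-\frac{\bar Y}n\Big(\sum_{i=1}^{n-k}Y_i+\sum_{i=k+1}^nY_i\Big)+\Big(1-\frac kn\Big)\bar Y^2 .$$
Consequently,
$$\|e_{n,k}\|_p\le C(k+1)/n\ \text{ under G},\qquad |e_{n,k}|\le C(\bar Y^2+k/n)\ \text{ under D}.\tag{7.4}$$
In both cases $\bar Y^2=O_p(1/n)$ and $\hat\gamma_0-\gamma_0=O_p(n^{-1/2})$.

We next reduce to independent blocks. Under Condition G, set $\ell_n=n^{1/4}$ and $(\alpha_0,\alpha_1)=(0.3,1/3)$. Under Condition D, set $\ell_n=n^{1/(2a)}$ and choose
$$\max\{1/(b+1),1/(2a)\}<\alpha_0<\alpha_1<1/2 .$$
From now on, $w=\lfloor n^{\alpha_0}\rfloor$, $q=\lfloor n^{\alpha_1}\rfloor$ and $N=\lfloor n/(q+2w)\rfloor$.

**Lemma 3.** *There is $\eta\in(0,1/4)$ and, on an extended probability space, there are independent copies $V^{(1)},\dots,V^{(N)}$ of $(V_k)_{k\le\ell_n}$ such that $\xi_k^*=N^{-1/2}\sum_iV_k^{(i)}$ satisfies*
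$$\max_{k\le\ell_n}|\xi_{n,k}-\xi_k^*|\le n^{-\eta}$$
*outside an exceptional event. This event has probability $o(1)$ under Condition D, and $O(n^{-Q})$ for every $Q$ under Condition G.*

*Proof.* Cut $\{1,\dots,n\}$ into $N$ large blocks of length $q$, alternating with $N$ small blocks of length $2w$, and a remainder of length less than $q+2w$. For large $n$ we have $2\ell_n+1\le w$. So the terms of $T_{2k}(n)+T_{2k+1}(n)$ indexed by one block depend only on that block and the next $w$ states. These extended large blocks are separated by at least $w$, as are the extended small blocks.

Berbee's lemma [2] states that such segments can be replaced by independent copies, with failure probability at most $\beta(w)$ per segment. We apply it to the two families separately. The total failure probability is at most $2N\beta(w)$, which has the stated order.

After the replacement, $\xi_{n,k}-\xi_k^*$ has four parts: the error in (7.4), the remainder, the small blocks, and $\{(Nq/n)^{1/2}-1\}\xi_k^*$.

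Under Condition G, their $L^p$ norms are respectively
$$O(w/\sqrt n),\qquad O(\sqrt{q/n}),\qquad O(\sqrt{w/q}),\qquad O(w/q+q/n).$$
This follows from (7.4), Lemma 2 and the Marcinkiewicz–Zygmund inequality. Markov's inequality with large $p$ and a union bound over $k$ give the claim.

Under Condition D, the first two parts are $O_p(q/\sqrt n)$ uniformly in $k$. By Lemma 1, Bernstein's inequality and a union bound, the third is uniformly $O_p(\sqrt{w\log n/q}+w\log n/\sqrt n)$. The same argument gives $\max_k|\xi_k^*|=O_p(\sqrt{\log n})$. Each part is therefore bounded by a negative power of $n$. ∎

**Proof of Theorem 1.** Part (i) follows from Lemma 2 and (7.4). Part (ii) follows from Lemma 3, (7.1) and Lyapunov's theorem, since Lemma 2 bounds the third moments of $V_k$.

For (iii), take $L$ large. By (7.1), the covariance matrix of $(V_{j_1},\dots,V_{j_p})$ is at least $s^2I/2$ for large $n$. The third moments are bounded. Hence the characteristic function $\phi$ of this vector satisfies $|\phi(v)|\le e^{-s^2|v|^2/8}$ for $|v|\le v_0$, where $v_0>0$ does not depend on $n$ or on the lags.

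Esseen's inequality [7] states that, for a random vector $U$ in $\mathbb R^p$,
$$\sup_x\Pr(|U-x|\le r)\le C_pr^p\int_{|v|\le1/r}|Ee^{iv\cdot U}|\,dv .$$
Apply it to $U=(\xi^*_{j_i})_{i\le p}$ with $r=2\sqrt p\,\delta$. Since $1/r\le n^\eta\le v_0\sqrt N$ for large $n$, the integral is bounded. Lemma 3 transfers the bound to $\hat\Gamma$, with an additional error $O(n^{-\eta p})=O(\delta^p)$. ∎

**Proof of Theorem 2.** Note that $m_n=o(\ell_n)$ and $\sqrt n\,u_n\sim s\sqrt{2\log m_n}$. The bound on the sum follows from Lemma 1 and (7.4). For the other assertions, Lemma 3 lets us work with $\xi^*$.

Fix a small $\epsilon>0$. By (7.1), there is $k_0$ such that $|\operatorname{Var}V_k-s^2|\le\epsilon$ for $k\ge k_0$ and large $n$. Since $|V_k|\le C\sqrt q$, Bernstein's inequality gives, for these $k$,
$$\Pr(|\xi_k^*|>z)\le2\exp\Big\{-\frac{z^2}{2(s^2+\epsilon)+Cz\sqrt{q/N}}\Big\}.$$
Here $q/N$ is of the order of a negative power of $n$. The terms with $k<k_0$ are $O_p(1)$. A union bound therefore gives
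$$\max_{k\le ym_n}|\xi_k^*|\le\{s+o_p(1)\}\sqrt{2\log m_n}.$$

For the matching bound, select $p\asymp m_n$ lags in $[xm_n,ym_n]$ with a large fixed spacing. By (7.1), we can arrange that the corresponding $V_k$ have pairwise correlations at most $\epsilon$.

We use Proposition 2.1 of Chernozhukov, Chetverikov and Kato [5] in the following form. Consider $N$ i.i.d. centred vectors in $\mathbb R^p$ whose coordinates are bounded by $B\ge1$ and have variances between two positive constants. Uniformly over rectangles, the law of their normalized sum differs from the Gaussian law with the same covariance by at most $C\{B^2\log^7(pN)/N\}^{1/6}$. Here $B^2/N=O(q^2/n)$, so this error tends to zero.

By Slepian's inequality, the maximum of $p$ standard normal variables with correlations at most $\epsilon$ stochastically dominates
$$\sqrt\epsilon\,W_0+\sqrt{1-\epsilon}\,\max_{1\le i\le p}W_i ,$$
where the $W_i$ are independent standard normal variables. By symmetry, with probability tending to one, the minimum of $\xi_k^*$ over the selected lags is at most $-(1-\epsilon)\sqrt{s^2-\epsilon}\,\sqrt{2\log m_n}$. Let $\epsilon\downarrow0$. ∎

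**Proof of Theorem 3.** We cage $\hat m$ from both sides and then replace it by $k_n$.

*Step 1: the left side.* Put $\delta_0=(1-\rho^2)^2/8$. Let $\kappa$ be the smaller of $k_n$ and the first $k$ with $|\hat\Gamma_k-\Gamma_k|>\delta_0\Gamma_k$. For $1\le i\le k_n$, we have $\sqrt n\,\Gamma_{k_n-i}>\rho^{-2(i-1)}$. Theorem 1(i) and Markov's inequality give, for every $p\ge2$,
$$\Pr(\kappa\le k_n-j)\le C_p\rho^{2pj},\qquad j\ge0.\tag{7.5}$$

By (2.1),
$$\Gamma_k-\Gamma_{k+1}\ge(1-\rho^2)\Gamma_k,\qquad \Gamma_k-2\Gamma_{k+1}+\Gamma_{k+2}\ge8\delta_0\Gamma_k .$$
Hence on $[0,\kappa-1]$ the sequence $\hat\Gamma$ is positive and convex, and it satisfies $\hat\Gamma_k-\hat\Gamma_{k+1}\ge(1-\rho^2)\hat\Gamma_k/2$. In particular, $\hat m\ge\kappa-1$.

Let $\kappa'=\kappa-1-\lceil2/(1-\rho^2)\rceil$. If $\kappa'\ge0$, the line through the values of $\hat\Gamma$ at $\kappa'$ and $\kappa'+1$ reaches zero by $\kappa-1$. Follow $\hat\Gamma$ up to $\kappa'$, and then follow the positive part of this line. The result is a convex minorant of $(\hat\Gamma_0,\dots,\hat\Gamma_{\hat m},0)$. Therefore, for all three estimators,
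$$\hat\Gamma_k^\bullet=\hat\Gamma_k,\qquad 0\le k\le\kappa'.\tag{7.6}$$

*Step 2: the right side.* Fix $p\ge2$, take $L$ from Theorem 1(iii), and let $8pL\le J\le n^\eta$. By Theorem 1(i),
$$\sqrt n\sum_{k=k_n+1}^{k_n+J}\hat\Gamma_k\le J^{3/4}$$
except with probability $CJ^{-p/4}$. Suppose that this inequality holds and that $\hat m\ge k_n+J$. All $J$ terms are then positive, so at least half of them satisfy $\sqrt n|\hat\Gamma_k|\le\delta$, where $\delta=2J^{-1/4}$.

These lags form at least $(J/4)^p$ ordered $p$-tuples with spacings at least $L$. By Theorem 1(iii), the expected number of such tuples is at most $CJ^p\delta^p$. Markov's inequality gives
$$\Pr(\hat m\ge k_n+J)\le C_pJ^{-p/4},\qquad 1\le J\le n^\eta,\tag{7.7}$$
after enlarging $C_p$ to cover small $J$. In particular, $\Pr(\hat m>k_n+n^\eta)=O(n^{-Q})$ for every $Q$. Since $\hat m\le n$, (7.5) and (7.7) prove part (i).

*Step 3: replacing the random lag.* Let
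$$\Delta_n=\sqrt n\{\hat\sigma_\bullet^2-S_n(k_n)\}=2\sqrt n\sum_k\big(\hat\Gamma_k^\bullet-\hat\Gamma_k1\{k\le k_n\}\big).$$
Each summand is at most $|\hat\Gamma_k|$ in modulus. By (7.6), it vanishes unless $\kappa'<k\le\hat m\vee k_n$. Hölder's inequality gives
$$\|\Delta_n\|_p\le2\sum_k\|\sqrt n\,\hat\Gamma_k\|_{2p}\,\Pr(\kappa'<k\le\hat m\vee k_n)^{1/(2p)} .$$

There are three ranges of $k$.

* For $k=k_n-j$ with $j\ge0$, the norm is at most $C\rho_0^{-j}$. By (7.5), the probability decays at any prescribed geometric rate in $j$.
* For $k_n<k\le k_n+n^\eta$, the norm is bounded and (7.7) applies.
* The remaining terms, at most $n$ in number, have norms $O(\sqrt n)$ and probabilities $O(n^{-Q})$ for every $Q$.

Thus
$$\|\Delta_n\|_p=O(1)\quad\text{for every }p.\tag{7.8}$$

*Step 4: variance and limit law.* By Lemma 2 and (7.4), uniformly in $m\le n^{1/4}$,
$$\Big\|S_n(m)-\sigma^2+2\sum_{k>m}\Gamma_k-\frac2n\sum_{k=0}^{2m+1}T_k(n)\Big\|_2=O(n^{-1/2}).\tag{7.9}$$
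Use (7.2) with $q=n$, together with (7.8). This gives $n\operatorname{Var}(\hat\sigma_\bullet^2)\sim8\sigma^4k_n$.

Since $\sum_{k>k_n}\Gamma_k=O(n^{-1/2})$, Lemma 3 and (7.8) also give
$$\sqrt n(\hat\sigma_\bullet^2-\sigma^2)=2N^{-1/2}\sum_{i=1}^N\sum_{k\le k_n}V_k^{(i)}+O_p(1).$$
The inner sums are i.i.d. and centred. They have variance $2k_n\sigma^4+O(1)$ by (7.2), and third absolute moments $O(k_n^{3/2})$ by Lemma 2. Lyapunov's theorem proves part (ii).

*Step 5: bias.* By (7.4),
$$ES_n(k_n)-\sigma^2=-2\sum_{k>k_n}\Gamma_k+O(k_n^2/n).$$
With (7.8), this shows that the bias is $O(n^{-1/2})$.

Now let $\theta_n\to\theta$ along a subsequence. Then $\sqrt n\sum_{k>k_n}\Gamma_k\to\theta\rho^2/(1-\rho^2)$. By Theorem 1(ii), $(\sqrt n\,\hat\Gamma_{k_n+j})_j$ converges to $(x_j)_j$ in finite-dimensional distributions.

Consider the event $\{\kappa'\ge k_n-J,\ \hat m<k_n+J\}$. On it, the running minimum and the convex minorant both agree with $\hat\Gamma$ up to $k_n-J$. So $\Delta_n$ is a fixed function of the coordinates $|j|\le J$, and this function is continuous wherever no coordinate is zero. By Steps 1 and 2, the limiting probability of the event can be made arbitrarily close to one by taking $J$ large.

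The same localization holds for $x$. Indeed, the Borel–Cantelli lemma gives $|\zeta_j|\le\delta_0\theta\rho^{2j}$ for all sufficiently negative $j$, so the construction in Step 1 applies. Ergodicity of $\zeta$ provides a negative term of $x$. Hence
$$\Delta_n\xrightarrow{d}2\sum_j\big(x_j^\bullet-x_j1\{j\le0\}\big).$$
By (7.8), the limit is integrable and the expectations converge. This proves part (iii). ∎

**Proof of Corollary 1.** By (7.2) and (7.9), uniformly in $m\le n^{1/4}$,
$$\|S_n(m)-\sigma^2\|_2=\Big\{4\Big(\sum_{k>m}\Gamma_k\Big)^2+\frac{8\sigma^4m}{n}\Big\}^{1/2}+O(n^{-1/2}).$$
For $m\le(1-\epsilon)k_n$, the first term in braces exceeds $1/n$ by a positive power of $n$. For larger $m$, the second term is at least $8\sigma^4(1-\epsilon)k_n/n$. At $m=k_n$, the sum is asymptotic to $8\sigma^4k_n/n$. This is therefore the asymptotic minimum, and by Theorem 3 it is also the asymptotic MSE of $\hat\sigma^2_\bullet$. ∎

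**Proof of Theorem 4.** The stopping rule is invariant under invertible linear maps of $g$, so assume $\Sigma=I$. Then $Z_k$ is positive semidefinite and $\|Z_k\|\le\Gamma_k=\operatorname{tr}Z_k$.

Theorem 1(i) does not use $Pg\ne0$. By polarization, it therefore holds for each entry of $\sqrt n(\hat Z_k-Z_k)$. Lemmas 1–3 and Theorem 1(ii) hold for $\operatorname{tr}\hat Z_k$ with the same proofs, reading $Y_iY_j$ as an inner product and $\gamma_h\gamma_{h'}$ as $\operatorname{tr}(\Lambda_h\Lambda_{h'})$. The limit $\zeta$ is again ergodic, with variance $\sum_h\|\Lambda_h+\Lambda_{h+1}\|_F^2>0$.

We first rule out stopping at a fixed lag. Let $\Sigma_m=-\Lambda_0+2\sum_{k\le m}Z_k$, which tends to $I$, and fix $k\ge1$. If $\Sigma_{k-1}$ is not positive semidefinite, then with probability tending to one the rule has not started by $k-1$.

Otherwise, $\Sigma_k=\Sigma_{k-1}+2Z_k$ is positive definite. Indeed, $v^\top\Sigma_kv=0$ forces $v^\top Z_kv=0$. By (2.1), $v^\top Z_jv=0$ then holds for all $j\ge1$, so $v^\top\Sigma_kv=|v|^2$ and $v=0$. Since $Z_k\neq0$, it follows that $\det\Sigma_k>\det\Sigma_{k-1}$. Thus $\Pr(t_n\ge k_0)\to1$ for every fixed $k_0$.

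Put $\epsilon_k=\|\hat\Sigma_{k-1}-I\|+\|\hat\Sigma_k-I\|$. When $\epsilon_k\le1/2$, differentiation along the segment joining the two matrices gives
$$\log\det\hat\Sigma_k-\log\det\hat\Sigma_{k-1}=2\operatorname{tr}\hat Z_k+O(\epsilon_k\|\hat Z_k\|).\tag{7.10}$$
For fixed $J$, we have $\max_{k\le k_n+J}\|\hat\Sigma_k-\Sigma_k\|=O_p(\log n/\sqrt n)$. So with probability tending to one, $\epsilon_k$ is as small as we wish on $[k_0,k_n+J]$, provided $k_0$ is large.

As in (7.5), with probability at least $1-C\rho^{4J}$,
$$\|\hat Z_k-Z_k\|\le\Gamma_k/(2d)\quad\text{for all }k\le k_n-J .$$
Then $\operatorname{tr}\hat Z_k\ge\Gamma_k/2$ and $\|\hat Z_k\|\le2\Gamma_k$. So (7.10) is positive on $[k_0,k_n-J]$, and $t_n\ge k_n-J$.

For $k_n<k\le k_n+J$, the error term in (7.10) is $o_p(n^{-1/2})$. Therefore
$$\limsup_n\Pr(t_n\ge k_n+J)\le\Pr(\zeta_j\ge-\rho^{2j},\ 1\le j\le J).$$
The right side tends to zero as $J\to\infty$, by ergodicity. Hence $t_n=k_n+O_p(1)$.

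It follows that $\hat\Sigma_{t_n}-\hat\Sigma_{k_n}=O_p(n^{-1/2})$. Finally, Theorem 1(i) gives $\hat\Sigma_{k_n}-\Sigma=O_p(\sqrt{k_n/n})$. ∎

**Proof of Theorem 5.** We have $\Gamma_{\lfloor ym_n\rfloor}/u_n\to y^{-a}$, uniformly for $y$ in compact subsets of $(0,\infty)$. Fix $\epsilon\in(0,1/2)$. By Theorem 2, with probability tending to one, $\hat\Gamma_k>0$ for all $k\le(1-\epsilon)m_n$, and $\hat\Gamma_k<0$ for some $k\in[(1+\epsilon)m_n,(1+2\epsilon)m_n]$. Hence $\hat m/m_n\to1$ in probability.

The last assertion of Theorem 2 now gives
$$\hat\sigma_{\rm pos}^2-\sigma^2=-2\sum_{k>\hat m}\Gamma_k+o_p(m_nu_n)=-\Big\{\frac2{a-1}+o_p(1)\Big\}m_nu_n .$$

For the other two estimators, it suffices to bound $\hat\sigma^2_{\rm con}$ from below and $\hat\sigma^2_{\rm mon}$ from above.

The sequence $\{\Gamma_k-(1+\epsilon)u_n\}_+$ is convex. By Theorem 2, with probability tending to one it lies below $\hat\Gamma_k$ for $k\le\hat m$ and vanishes afterwards. Thus
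$$\hat\sigma^2_{\rm con}-\sigma^2\ge-2\sum_k\min\{\Gamma_k,(1+\epsilon)u_n\}-O_p(n^{-1/2}).$$
After division by $m_nu_n$, the sum converges to
$$\int_0^\infty\min(y^{-a},1+\epsilon)\,dy=\frac a{a-1}(1+\epsilon)^{1-1/a}.$$
Letting $\epsilon\downarrow0$ gives the required lower bound.

For the upper bound, fix $x\in(0,1)$ and $\epsilon<x/4$. Cover $[xm_n/2,2m_n]$ by finitely many consecutive windows of length $\epsilon m_n$. By Theorem 2, with probability tending to one each window contains a lag $j$ with $\hat\Gamma_j\le\Gamma_j-(1-\epsilon)u_n$. Every $k\in[xm_n,\hat m]$ has a complete window inside $[k-2\epsilon m_n,k]$. Hence, for these $k$,
$$\hat\Gamma_k^{\rm mon}\le\Gamma_k-(1-C_x\epsilon)u_n .$$
For $k<xm_n$, use $\hat\Gamma_k^{\rm mon}\le\hat\Gamma_k$ and the last assertion of Theorem 2. Adding the tail beyond $\hat m$ gives
$$\frac{\hat\sigma_{\rm mon}^2-\sigma^2}{m_nu_n}\le-2\Big\{(1-x)(1-C_x\epsilon)+\frac1{a-1}\Big\}+o_p(1).$$
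Let $\epsilon\downarrow0$ and then $x\downarrow0$. This proves the theorem, and Corollary 2 follows. ∎

**Verification of Table 1.** Under Condition G, the entry for $S_n(m)$ was obtained in the proof of Corollary 1. Now assume Condition G, or Condition D with $b>2$. In the latter case $a\ge b$, because $\Gamma_k=O\{\beta(2k)\}$.

Consider a weighted sum of $\hat\gamma_0,\dots,\hat\gamma_K$ with bounded weights and $K=O(n^{1/3})$. By Lemma 1 and (7.4), it differs from its population version by $O_p(\sqrt{K/n})$. The population Bartlett sum differs from $\sigma^2$ by $O(1/K)$. Under Condition D, the population version of $S_n(m)$ differs from $\sigma^2$ by $O(m^{1-a})$. The choices $K\asymp n^{1/3}$ and $m\asymp n^{1/(2a-1)}$ give the remaining entries.
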